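\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\newcommand{\G}{\Gamma}
\newcommand{\ot}{\otimes}
\newcommand{\map}{\longrightarrow}

\begin{document}

\title{\bf A short proof of the PBW theorem for non-homogeneous $N$-Koszul algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berger and Ginzburg proved a PBW theorem for algebras with non-homogeneous relations of degree $N$ over a von Neumann regular ring. We derive their theorem from one exact sequence. The failure of the PBW property is measured by a bimodule $Z$, and the quotient of $Z$ by the right action of the generators turns out to be a third syzygy of the ground ring. The hypothesis on $\Tor_3$ then applies directly. We recover the application to higher symplectic reflection algebras, and we show that the theorem remains true over an arbitrary ring.
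\end{abstract}

\section{Introduction}

Consider a finite group $\G$ of automorphisms of a finite-dimensional complex vector space $V$, and an integer $p$ with $2\leq p\leq \dim V$. Regard $\Lambda^pV$ as the space of skew-symmetric tensors in $V^{\ot p}$. A linear map $\psi=\sum_g\psi_g\cdot g$ from $\Lambda^pV$ to $\mathbb{C}\G$ gives a filtered algebra
\begin{equation}\label{H}
H_\psi=(T(V)\#\G)\,/\,I(w-\psi(w)\,;\ w\in\Lambda^pV),
\end{equation}
where $I(\cdot)$ denotes the two-sided ideal generated. The symplectic reflection algebras of Etingof and Ginzburg~\cite{EG} are of this form, with $p=2$. For $g\in\G$, let $M_g$ and $L_g$ be the image and the kernel of $s_g=\mathrm{Id}-(-1)^pg$, and put $a(g)=\dim M_g$. As $g$ has finite order, $V=M_g\oplus L_g$, and
\begin{equation}\label{deco}
\Lambda^pV=\bigoplus_{i=0}^p\Lambda^iM_g\ot\Lambda^{p-i}L_g .
\end{equation}
Berger and Ginzburg~\cite{BeG} obtained the following result (Corollary~\ref{cor} below).

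\begin{theorem}\label{intro1}
Let $\phi$ be a $\G$-invariant linear form on $\Lambda^pV$ and $m$ a class function on $\G$. Let $\psi_g$ be $m(g)\phi$ on the summand $i=a(g)$ of \eqref{deco}, and zero on all summands $i\neq a(g)$. Then the natural map $H_0\to\gr(H_\psi)$ is bijective.
\end{theorem}

It rests on their main theorem \cite[Theorems 1.2 and 3.4]{BeG}, whose proof it is our purpose to simplify (Theorem~\ref{PBW} below).

\begin{theorem}\label{intro2}
Let $V$ be a bimodule over a von Neumann regular ring $k$, and filter $T(V)$ by $F^n=\bigoplus_{i\leq n}V^{\ot i}$. Let $N\geq2$, let $P\subseteq F^N$ be a sub-bimodule, and let $R$ be its projection to $V^{\ot N}$. Put $U=T(V)/I(P)$ and $A=T(V)/I(R)$. If $\Tor_3^A(k,k)$ is concentrated in degree $N+1$, and if
\begin{gather}
P\cap F^{N-1}=0,\label{I}\\
(PV+VP)\cap F^N\subseteq P,\label{J}
\end{gather}
then $U$ has the PBW property: the natural map $A\to\gr(U)$ is bijective.
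\end{theorem}

The quadratic case over a field is due to Polishchuk and Positselski~\cite{Po,PP} and to Braverman and Gaitsgory~\cite{BrG}. Three methods have been used for general $N$. Berger and Ginzburg, following~\cite{PP}, construct the beginning of a flat resolution, translate the hypothesis on $\Tor_3$ into identities between sums and intersections of the $V^{\ot i}RV^{\ot j}$, and use these in an induction which rewrites overlapping and disjoint relations in turn. Fl{\o}ystad and Vatne~\cite{FV}, who considered $N$-Koszul algebras over a field independently, and Herscovich, Solotar and Su\'arez-\'Alvarez~\cite{HSS} deform the product of $A$ order by order through Hochschild cohomology, as in~\cite{BrG}. Cassidy and Shelton~\cite{CS} homogenize $U$ with a central variable, lift a minimal resolution to the homogenized algebra, find when the lift is a complex, and compute its homology to show that the variable is regular. They work over a field. Ardizzoni, Saracco and \c{S}tefan~\cite{ASS} extend their method to non-commutative rings, under projectivity or flatness assumptions.

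Our proof takes place in $T(V)$. We consider the kernel $Z$ of the map sending a consequence of the relations to its leading term. The PBW property means that $Z=0$, while \eqref{I} and \eqref{J} mean that $Z$ vanishes up to degree $N+1$. The point is that, with no hypothesis on $P$, there is an exact sequence of left $A$-modules
$$0\map Z/ZV\map G/GV\map A\ot_kV\map A\map k\map 0$$
in which $G/GV$ is generated in degree $N$. So the generators of $Z$ of degree $>N$ all come from $\Tor_3^A(k,k)$, and the theorem follows. There are no overlaps to examine, no deformation to construct and no resolution to lift; the space $RV\cap VR$ does not even occur. The whole argument is in Section~\ref{lead} and the proof of Theorem~\ref{PBW}, and its only homological tool is the long exact sequence of $\Tor$.

The closest earlier approach is the one by central variables. Up to a shift of degree, $Z$ is the annihilator studied in~\cite{CS,ASS}, and the proof in~\cite{CS} also ends with the graded Nakayama lemma. In the quadratic case, a change of rings spectral sequence is used to control the same annihilator in \cite[Chapter~5]{PP} and \cite[Section~4]{Po2}. Lemma~\ref{defect} is the standard reformulation found in \cite[Propositions 3.2 and 3.3]{BeG}, and flatness serves to cancel a factor $V$ as it does there. Lemma~\ref{peiffer} is the Peiffer identity of the theory of crossed modules, and \eqref{hopf} is an analogue of Hopf's sequence $H_3(\pi_1X)\to(\pi_2X)_{\pi_1X}\to H_2(X)$; see \cite[II.5]{Br}.

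Section~\ref{gp} deduces Theorem~\ref{intro1}. Section~\ref{arb} is a complement, showing that the assumption on $k$ in Theorem~\ref{intro2} can be dropped altogether. To our knowledge this is new.

\section{Leading terms and syzygies}\label{lead}

In this section and the next, $k$ is a ring, $V$ is a $k$-$k$-bimodule, and tensor products are over $k$. We define $F^n$, $P$, $R$, $U$, $A$ as in Theorem~\ref{intro2}, without assuming its hypotheses. Write $T=T(V)$ and $I=I(R)$, and let $\pi_n:F^n\to V^{\ot n}$ be the projection with kernel $F^{n-1}$ (where $F^{-1}=0$).

The ideal $I(P)$ is the increasing union of the bimodules
$$J^n=\sum_{i+N+j\leq n}V^{\ot i}P\,V^{\ot j}\ \subseteq F^n ,$$
which vanish for $n<N$ and satisfy $F^iJ^nF^j\subseteq J^{i+n+j}$ and $\pi_n(J^n)=I_n$. Hence
$$G=\bigoplus_nJ^n/J^{n-1}$$
is a graded $T$-$T$-bimodule, generated by $G_N=P$, and the $\pi_n$ induce a morphism of graded bimodules $\sigma:G\to T$ with image $I$. We put $Z=\ker\sigma$, so that
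$$Z_n=(J^n\cap F^{n-1})/J^{n-1}.$$

\begin{lemma}\label{defect}
The algebra $U$ has the PBW property if and only if $Z=0$.
\end{lemma}

\begin{proof}
The surjection $V^{\ot n}\to\gr(U)_n$ has kernel $\pi_n(I(P)\cap F^n)$. So the PBW property says that $\pi_n(I(P)\cap F^n)=\pi_n(J^n)$ for all $n$. By induction on $n$, this is equivalent to $I(P)\cap F^n=J^n$ for all $n$, which clearly implies $Z=0$. Conversely, let $Z=0$ and $x\in I(P)\cap F^n$. If $x\in J^m$ with $m>n$, then $x\in J^m\cap F^{m-1}=J^{m-1}$. Repeating this gives $x\in J^n$.
\end{proof}

\begin{lemma}\label{peiffer}
For $g,h\in G$, one has $\sigma(g)h=g\,\sigma(h)$. In particular $IG\subseteq GV$, so that $G/GV$ is a left $A$-module.
\end{lemma}

\begin{proof}
Let $x\in J^m$ and $y\in J^n$. Both $\pi_m(x)y$ and $x\,\pi_n(y)$ are congruent to $xy$ modulo $F^{m-1}J^n+J^mF^{n-1}\subseteq J^{m+n-1}$. This proves the identity. Then $IG=GI\subseteq GV$, because $I\subseteq TV$.
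\end{proof}

\begin{proposition}\label{syz}
If $V$ is a flat left $k$-module, there are exact sequences of graded left $A$-modules
\begin{gather}
0\map I/IV\map A\ot V\map A\map k\map0,\label{seq1}\\
0\map Z/ZV\map G/GV\map I/IV\map0.\label{seq2}
\end{gather}
\end{proposition}

\begin{proof}
Multiplication identifies $T\ot V$ with $TV$, hence $A\ot V$ with $TV/IV$. This gives the classical sequence \eqref{seq1}.

Applying the right exact functor $X\mapsto X\ot_Tk=X/XV$ to $0\to Z\to G\to I\to0$, we get \eqref{seq2}, provided that $Z\cap GV=ZV$. Let $\sum g_iv_i\in Z$, with $g_i\in G$ and $v_i\in V$. Then $\sum\sigma(g_i)\ot v_i=0$ in $T\ot V=TV$. By flatness, $Z\ot V\to G\ot V\to T\ot V$ is exact. So $\sum g_i\ot v_i$ comes from $Z\ot V$, and $\sum g_iv_i\in ZV$. Finally, the maps in \eqref{seq2} are left $T$-linear, and its middle term is an $A$-module by Lemma~\ref{peiffer}.
\end{proof}

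\section{PBW theorem}

Over a von Neumann regular ring every module is flat~\cite{Go}. So the next statement contains Theorem~\ref{intro2}.

\begin{theorem}\label{PBW}
Suppose that $V$ is a flat left $k$-module and that $\Tor_3^A(k,k)$ vanishes in degrees $>N+1$. Then $U$ has the PBW property if and only if \eqref{I} and \eqref{J} hold.
\end{theorem}

\begin{proof}
We have $Z_n=0$ for $n<N$. Since $J^N=P$ and $J^{N+1}=P+PV+VP$, condition \eqref{I} says that $Z_N=0$, and \eqref{J} says that $Z_{N+1}=0$. By Lemma~\ref{defect}, it is therefore enough to show that
\begin{equation}\label{gen}
Z_n=VZ_{n-1}+Z_{n-1}V\quad\text{for }n>N+1.
\end{equation}

The left $A$-modules $A$ and $A\ot V$ are flat, so \eqref{seq1} gives a graded isomorphism $\Tor_1^A(k,I/IV)\cong\Tor_3^A(k,k)$. Applying $X\mapsto k\ot_AX=X/VX$ to \eqref{seq2}, we obtain an exact sequence of graded $k$-modules
\begin{equation}\label{hopf}
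\Tor_3^A(k,k)\map\frac{Z}{VZ+ZV}\map\frac{G}{VG+GV}\,.
\end{equation}
In degrees $>N+1$, the first term vanishes by hypothesis, and the last one vanishes because $G$ is generated in degree $N$. So the middle term vanishes too, which is \eqref{gen}.
\end{proof}

\begin{remark}
The same argument handles relations of several degrees. Keep $V$ flat, and let $P$ be any sub-bimodule of $T$ with $P\cap k=0$. Put $P^m=P\cap F^m$, $R=\bigoplus_m\pi_m(P^m)$ and $J^n=\sum_{i+m+j\leq n}V^{\ot i}P^mV^{\ot j}$. The three statements of Section~\ref{lead} and the sequence \eqref{hopf} hold with the same proofs. Suppose that the relations are minimal, that is, $R\cap(VI+IV)=0$. In degree $n$, $G/(VG+GV)$ is a quotient of $P^n/P^{n-1}\cong R_n$, so $\sigma$ embeds it in $I/(VI+IV)$. The second arrow of \eqref{hopf} is then zero. Thus the PBW property holds as soon as $J^n\cap F^{n-1}=J^{n-1}$ in those degrees $n$ where $\Tor^A_3(k,k)$ is non-zero. This recovers the criterion of \cite[Theorem~4.2]{CS}; compare~\cite{ASS}.
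\end{remark}

\section{Higher symplectic reflection algebras}\label{gp}

In this section, $k$ is a field of characteristic $0$, $V$ is a finite-dimensional $k$-vector space, $\G\subseteq GL(V)$ is finite, and $2\leq p\leq\dim V$. Let $K=k[\G]$, with $\G$ acting by conjugation. For a linear map $\psi:\Lambda^pV\to K$ we use the notation of \eqref{H} and \eqref{deco}, identifying $v_1\wedge\dots\wedge v_n$ with $\sum_\tau\mathrm{sgn}(\tau)\,v_{\tau(1)}\cdots v_{\tau(n)}$. The deduction follows~\cite{EG,BeG}, except that the Koszul complex used in \cite[Lemma~4.3]{BeG} is replaced by an inspection of monomials.

The smash product $T(V)\#\G$, in which $gv=g(v)g$, is the tensor algebra of the bimodule $E=VK$ over the semisimple ring $K$. We take
$$P=KP_0K,\qquad P_0=\{w-\psi(w)\,;\ w\in\Lambda^pV\}.$$
Then $N=p$, $U=H_\psi$ and $A=H_0=\mathcal A\#\G$, where $\mathcal A=T(V)/I(\Lambda^pV)$.

As in~\cite{BeG}, we use Berger's theorem~\cite{Be} that $\mathcal A$ is $p$-Koszul: for all $q\geq0$, $\Tor^{\mathcal A}_{2q}(k,k)$ is concentrated in degree $qp$ and $\Tor^{\mathcal A}_{2q+1}(k,k)$ in degree $qp+1$. Since $A$ is a free right $\mathcal A$-module and $A\ot_{\mathcal A}k=K$, we have
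$$\Tor_n^A(K,K)\cong\Tor_n^{\mathcal A}(K,k)\cong K\ot_k\Tor_n^{\mathcal A}(k,k).$$
So $A$ is $p$-Koszul over $K$, and Theorem~\ref{PBW} applies. In the terminology of~\cite{BeG}, $H_\psi$ is thus Koszul exactly when it has the PBW property, and the following is \cite[Theorem~4.4]{BeG}.

\begin{theorem}\label{groups}
The algebra $H_\psi$ has the PBW property if and only if $\psi$ is $\G$-equivariant and each $\psi_g$ vanishes on the summands $i\neq a(g)$ of \eqref{deco}.
\end{theorem}

\begin{proof}
For $w\in\Lambda^pV$ and $g\in\G$, the element
$$g(w-\psi(w))g^{-1}-\bigl(g(w)-\psi(g(w))\bigr)=\psi(g(w))-g\psi(w)g^{-1}$$
lies in $P\cap F^0$. So \eqref{I} implies equivariance. Conversely, equivariance gives $P=P_0K$, and $\sum_g(w_g-\psi(w_g))g$ lies in $F^{p-1}$ only if all the $w_g$ vanish, which gives \eqref{I}.

Assume now that $\psi$ is equivariant. The elements of $PE+EP$ are the sums $\sum_gx_gg$ with $x_g\in P_0V+VP_0$, and such a sum lies in $F^p$ if and only if each $x_g$ does. An element of $P_0V+VP_0$ has the form
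$$\bigl(b-(\psi\ot1)(b)\bigr)-\bigl(c-(1\ot\psi)(c)\bigr),\qquad b\in\Lambda^pV\ot V,\quad c\in V\ot\Lambda^pV.$$
It lies in $F^p$ if and only if $b=c$. This tensor then changes sign under every adjacent transposition, so it belongs to $\Lambda^{p+1}V$. Take
$$b=c=v_0\wedge\dots\wedge v_p=\sum_i(-1)^iv_i\ot w_i=\sum_i(-1)^{p-i}w_i\ot v_i ,$$
where $w_i$ is the wedge product with $v_i$ omitted. The corresponding element is
$$\sum_i(-1)^i\bigl(v_i\psi(w_i)-(-1)^p\psi(w_i)v_i\bigr)=\sum_g\Bigl(\sum_i(-1)^i\psi_g(w_i)\,s_g(v_i)\Bigr)g .$$
It lies in $F^1\subseteq F^{p-1}$, so it belongs to $P$ if and only if it is zero. Applying linear forms to the coefficient of $g$, we see that \eqref{J} is equivalent to
$$(\lambda\circ s_g)\wedge\psi_g=0\quad\text{for all }\lambda\in V^*,\ g\in\G .$$

Fix $g$, and let $\xi_1,\xi_2,\dots$ be dual to a basis of $M_g$ followed by a basis of $L_g$. The forms $\lambda\circ s_g$ are those vanishing on $L_g$, that is, the combinations of $\xi_1,\dots,\xi_{a(g)}$. Now $\xi_j\wedge\psi_g=0$ if and only if every exterior monomial occurring in $\psi_g$ contains $\xi_j$. So \eqref{J} says that every such monomial contains all of $\xi_1,\dots,\xi_{a(g)}$, which is the stated condition.
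\end{proof}

\begin{corollary}\label{cor}
For $\psi$ defined from $\phi$ and $m$ as in Theorem~\ref{intro1}, the algebra $H_\psi$ has the PBW property.
\end{corollary}

\begin{proof}
The vanishing condition holds by construction. Any $h\in\G$ carries $M_g$ and $L_g$ to $M_{hgh^{-1}}$ and $L_{hgh^{-1}}$. The invariance of $\phi$ and $m$ then gives $\psi_{hgh^{-1}}(h(w))=\psi_g(w)$, which is equivariance.
\end{proof}

\section{Arbitrary ground rings}\label{arb}

We return to the notation of Section~\ref{lead}. When $V$ is not flat, it is enough to replace it by a free module in Proposition~\ref{syz}. As before, $\Tor$ is the ordinary $\Tor$ over the ring $A$.

\begin{theorem}
Theorem~\ref{PBW} holds for every ring $k$ and every $k$-$k$-bimodule $V$.
\end{theorem}

\begin{proof}
Only \eqref{gen} needs a new proof. Choose a free left $k$-module $Q$, placed in degree $1$, and a surjection $e\mapsto\bar e$ from $Q$ to $V$. For $X=G$, $T$ or $A$, let $\mu:X\ot Q\to X$ be the map $x\ot e\mapsto x\bar e$, with image $XV$. Put $\Omega=\ker(\mu:A\ot Q\to A)$. As $A\ot Q$ is free, $\Tor_1^A(k,\Omega)\cong\Tor_3^A(k,k)$. The role of $G/GV$ is played by the graded left $T$-module $M=C/B$, where
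\begin{align*}
C&=\{(g,y)\in G\oplus(T\ot Q)\,;\ \sigma(g)=\mu(y)\},\\
B&=\{(\mu(u),(\sigma\ot1)(u))\,;\ u\in G\ot Q\}.
\end{align*}

First, $M$ is an $A$-module. Indeed, let $h\in G$ and $(g,y)\in C$, with $y=\sum t_i\ot e_i$, and put $u=\sum ht_i\ot e_i$. By Lemma~\ref{peiffer}, $\sigma(h)g=h\mu(y)=\mu(u)$. Also $\sigma(h)y=(\sigma\ot1)(u)$, so $\sigma(h)(g,y)\in B$.

Next, sending $(g,y)$ to the class of $y$ in $A\ot Q$ defines a map $M\to\Omega$, which is onto because $\sigma(G)=I$. If the class of $y$ is zero, then $y\in\im(\sigma\ot1)$, so $(g,y)$ is congruent modulo $B$ to some $(z,0)$, necessarily with $z\in Z$. Since $Q$ is free, $\ker(\sigma\ot1)=Z\ot Q$, so $(z,0)\in B$ if and only if $z\in ZV$. We get an exact sequence of graded left $A$-modules
$$0\map Z/ZV\map M\map\Omega\map0 .$$

Finally, $M$ is generated in degrees $1$ and $N$. Indeed, $G=TG_N+GV$, and every element of $G_N$ is the first component of an element of $C_N$, since $I\subseteq TV$. So modulo $TC_N+B$, any element of $C$ has the form $(0,y)$, with $y$ in the kernel of $T\ot Q\to T\ot V$. By right exactness, this kernel is generated by $\ker(Q\to V)$, in degree $1$.

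The two ends of the exact sequence $\Tor_3^A(k,k)\to Z/(VZ+ZV)\to M/VM$ therefore vanish in degrees $>N+1$, and \eqref{gen} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASS} A. Ardizzoni, P. Saracco, D. \c{S}tefan, PBW-deformations of graded rings, arXiv:1710.04444.

\bibitem{Be} R. Berger, Koszulity for nonquadratic algebras, \emph{J. Algebra} \textbf{239} (2001), 705--734.

\bibitem{BeG} R. Berger, V. Ginzburg, Symplectic reflection algebras and non-homogeneous $N$-Koszul property, arXiv:math/0506093.

\bibitem{BrG} A. Braverman, D. Gaitsgory, Poincar\'e-Birkhoff-Witt theorem for quadratic algebras of Koszul type, \emph{J. Algebra} \textbf{181} (1996), 315--328.

\bibitem{Br} K. S. Brown, \emph{Cohomology of groups}, Springer, 1982.

\bibitem{CS} T. Cassidy, B. Shelton, PBW-deformation theory and regular central extensions, \emph{J. Reine Angew. Math.} \textbf{610} (2007), 1--12; arXiv:math/0603375.

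\bibitem{EG} P. Etingof, V. Ginzburg, Symplectic reflection algebras, Calogero-Moser space, and deformed Harish-Chandra homomorphism, \emph{Invent. Math.} \textbf{147} (2002), 243--348.

\bibitem{FV} G. Fl{\o}ystad, J. E. Vatne, PBW-deformations of $N$-Koszul algebras, \emph{J. Algebra} \textbf{302} (2006), 116--155; arXiv:math/0505570.

\bibitem{Go} K. R. Goodearl, \emph{Von Neumann regular rings}, Pitman, 1979.

\bibitem{HSS} E. Herscovich, A. Solotar, M. Su\'arez-\'Alvarez, PBW-deformations and deformations \`a la Gerstenhaber of $N$-Koszul algebras, \emph{J. Noncommut. Geom.} \textbf{8} (2014), 505--539.

\bibitem{PP} A. Polishchuk, L. Positselski, \emph{Quadratic algebras}, University Lecture Series 37, Amer. Math. Soc., 2005.

\bibitem{Po} L. Positselski, Nonhomogeneous quadratic duality and curvature, \emph{Funct. Anal. Appl.} \textbf{27} (1993), 197--204; arXiv:1411.1982.

\bibitem{Po2} L. Positselski, Relative nonhomogeneous Koszul duality, arXiv:1911.07402.

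\end{thebibliography}
\end{document}
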